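\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Explicit nonblocking networks with optimal leading constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time construction of wide-sense nonblocking networks whose size is within a factor $1+o(1)$ of the smallest possible. Requests in these networks are served in polynomial time. The proof also shows that the minimum size is $(c+o(1))N\log_2N$ for some constant $c$, although it does not determine $c$. We further construct explicit strictly nonblocking networks with fewer than $51.7\,N\log_2 N$ edges for large $N$. The best constant we know of in earlier work, for either notion, is about $53.4$ and comes from random graphs. Both constructions connect copies of a small gadget through expanders. The main tool is an online assignment strategy for samplers that uses almost all of the available capacity.
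\end{abstract}

\section{Introduction}
An \emph{$N$-network} is a directed acyclic graph with $N$ inputs and $N$ outputs. Its \emph{size} is its number of edges. Requests arrive one at a time. A request either asks to join an idle input to an idle output, by a path that is vertex-disjoint from the paths in use, or asks to remove one of those paths. A path cannot be changed once it has been chosen. The network is \emph{wide-sense nonblocking} if some strategy serves every sequence of requests, and \emph{strictly nonblocking} if requests can be served no matter how the earlier paths were chosen. We write $w(N)$ for the least size of a wide-sense nonblocking $N$-network. Throughout, $\log=\log_2$.

Shannon \cite{Sha50} showed that $w(N)\ge(1-o(1))N\log N$, and Bassalygo and Pinsker \cite{BP73} used random graphs to obtain strictly nonblocking networks of size $O(N\log N)$. Explicit expanders \cite{Mar73,GG81} make their argument constructive, but with a larger constant. The difficulty is that the constant is governed by the expansion of large sets in graphs of small degree, and there the guarantees for explicit graphs are weaker than those for random ones.

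Our main theorem says that explicit wide-sense nonblocking networks lose nothing, compared with random constructions or with any other.

\begin{theorem}\label{thm:wide}
The limit $c=\lim_{N\to\infty}w(N)/(N\log N)$ exists. There is a deterministic algorithm that, given $N$, outputs in time $N^{O(1)}$ a wide-sense nonblocking $N$-network of size $(c+o(1))N\log N$. Each request in this network can be served in time $N^{O(1)}$.
\end{theorem}

The proof does not reveal the value of $c$. The next theorem gives $c<51.7$. For strictly nonblocking networks we improve the best constant known to us, but we do not prove optimality.

\begin{theorem}\label{thm:strict}
There is a deterministic algorithm that, given $N$, outputs in time $N^{O(1)}$ a strictly nonblocking $N$-network of size at most $(1600/31+o(1))N\log N$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:construction}. The constants compare as follows.
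\begin{center}
\begin{tabular}{llcc}
Source & Type & Coefficient of $N\log N$ & Explicit\\
\hline
Pippenger \cite{Pip78} & strict & $56.8$ & no\\
Bassalygo \cite{Bas81} & strict & $53.4$ & no\\
Theorem~\ref{thm:strict} & strict & $51.7$ & yes\\
Theorem~\ref{thm:wide} & wide-sense & optimal & yes
\end{tabular}
\end{center}

The gadget in Theorem~\ref{thm:wide} is a smallest wide-sense nonblocking $B$-network, found by exhaustive search for a slowly growing $B$. We assume nothing about its structure. To inherit its constant, a path may cross only $(1+o(1))\log N/\log B$ gadgets, and the gadgets must be able to run almost full. The classical three-stage recursion fails on both counts. It uses two layers of gadgets for each factor of $B$, and it doubles the width at each step.

We instead let a single layer of gadgets resolve almost $\log B$ bits of the destination. A path can enter any of about $(\log B)^2$ gadgets of the layer, and needs one that still has room in its direction. The choices must be made online, so that no later path is left without an option. This leads to the following game.

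Let $H=(X\sqcup Y,E)$ be a bipartite multigraph in which every left vertex has degree $\Delta$. We call $H$ an \emph{$(\eta,\mu)$-sampler} if, for every $U\subseteq Y$, at most $\mu|U|$ left vertices have more than $(|U|/|Y|+\eta)\Delta$ edges into $U$. In the \emph{assignment game} with parameters $q$ and $K$, a player maintains a set $M\subseteq E$, initially empty. In each round an adversary does one of two things.
\begin{itemize}
\item It deletes an edge from $M$.
\item Provided that $|M|+1\le K$, it names a left vertex $x$ and a set $F$ of fewer than $q$ edges at $x$, containing all edges of $M$ at $x$. The player must add to $M$ an edge at $x$ that is not in $F$.
\end{itemize}

\begin{restatable}{theorem}{online}\label{thm:online}
Let $0<\eta\le 1/10$ and let $H$ be an $(\eta,2)$-sampler of left degree $\Delta$. Let $q$ and $m$ be positive integers with $q\le\eta\Delta$ and $m\ge 8\Delta/\eta^2$, and let $K\le(1-6\eta)m|Y|$. In the assignment game with parameters $q$ and $K$, the player can ensure that every right vertex always meets at most $m$ edges of $M$. Each round takes time polynomial in the size of $H$.
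\end{restatable}

We play one game for each direction. The forbidden set $F$ is what allows all of these games to share the same wires.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:online} is proved in Section~\ref{sec:online}. Section~\ref{sec:gadgets} obtains two small gadgets by the probabilistic method, and Section~\ref{sec:construction} assembles the networks. Section~\ref{sec:future} lists what remains open.

\section{Related work}\label{sec:related}
Clos \cite{Clo53} introduced the three-stage recursion for strictly nonblocking networks, and Cantor \cite{Can71} gave explicit networks of size $O(N\log^2N)$. The wide-sense notion goes back to Bene\v{s} \cite{Ben65}. Bassalygo and Pinsker \cite{BP73} reached size $O(N\log N)$ by making every idle input reach a constant fraction of a middle layer. The bounds of Pippenger \cite{Pip78} and Bassalygo \cite{Bas81} refine their method. Our gadget for Theorem~\ref{thm:strict} follows the same recursion. The numerical gain comes from a union bound over two consecutive levels rather than one.

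Feldman, Friedman and Pippenger \cite{FFP88} related wide-sense nonblocking networks to online matching in expanders. Arora, Leighton and Maggs \cite{ALM96} gave networks of size $O(N\log N)$ with fast online path selection. Their networks use splitters, which route by successive digits of the destination, as in Upfal's multibutterfly \cite{Upf92}. Our network for Theorem~\ref{thm:wide} is also a tree of splitters. Those works determine the size up to a constant factor, whereas our concern is the constant itself.

To build samplers we use the routed product of Asherov and Dinur \cite{AD23}, which generalizes a product of Alon and Capalbo \cite{AC02}. It places a fixed graph at each right vertex of a large bipartite graph. Golowich \cite{Gol23} and Cohen, Roth and Ta-Shma \cite{CRT23} used such products to obtain one-sided lossless expanders. Closely related objects, with degree much smaller than the imbalance, come from the zig-zag product \cite{RVW02,CRVW02}. We claim no novelty for our sampler, and include a short proof of the exact property we need. Explicit two-sided lossless expanders are also known \cite{HLMRZ25}. Their guarantee concerns small sets and large degrees, so it does not directly help with the constants considered here.

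\section{Preliminaries}\label{sec:prelim}
\subsection{Networks}
We allow different numbers of inputs and outputs. Inputs have in-degree zero and outputs have out-degree zero. A \emph{state} is a set of vertex-disjoint paths from inputs to outputs. Vertices on these paths are \emph{busy} and the others are \emph{idle}. An idle vertex \emph{reaches} another if a directed path of idle vertices leads from the first to the second. Deleting inputs or outputs from a nonblocking network leaves it nonblocking.

A wide-sense nonblocking $B$-network realizes all $B!$ permutations, and different permutations use different edge sets. Hence
\begin{equation}\label{eq:shannon}
w(B)\ge\log B!=(1-o(1))B\log B .
\end{equation}
Whether a network is wide-sense nonblocking is the outcome of a safety game on its finitely many states. Since $w(B)\le B^2$, a smallest network and a table of winning moves can be computed by exhaustive search.

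In both constructions we fix a large integer $B$ and produce, for every $N$, a network of size at most
\begin{equation}\label{eq:form}
\kappa(B)N\log N+C(B)N
\end{equation}
in time $C(B)N^{O(1)}$. Here $C$ is computable and the exponent is absolute. If $\kappa(B)\to\kappa$, this gives a single polynomial-time algorithm with size at most $(\kappa+o(1))N\log N$. Indeed, spend $\log N$ steps evaluating $C$ at successive admissible values of $B$, and use the largest one found with $C(B)\le\log\log N$. This value tends to infinity with $N$. Bounded values of $N$ are handled by complete bipartite graphs.

\subsection{Expanders}
The \emph{density} of a subset is its size divided by the size of the ambient set. A regular multigraph is a \emph{$\lambda$-expander} if its random walk matrix has norm at most $\lambda$ on functions of mean zero. Alon \cite{Alo21} constructs in polynomial time $16$-regular $\frac12$-expanders on every sufficiently large number of vertices. Taking powers gives the following.

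\begin{fact}\label{fact:exp}
There is an absolute constant $n_0$ with the following property. For every $0<\lambda<1$ there is an integer $16\le Q\le(2/\lambda)^4$ such that, for every $n\ge n_0$, a $Q$-regular $\lambda$-expander on $n$ vertices can be constructed in time polynomial in $n$ and $Q$.
\end{fact}

We need two consequences, both proved in Appendix~\ref{app}. A bipartite graph is a \emph{$\theta$-joiner} if every left set and every right set of density at least $\theta$ have an edge between them.

\begin{restatable}{lemma}{joiner}\label{lem:joiner}
Let $0<\theta<1$ and $P\ge\max(P',n_0)$. A $\theta$-joiner with $P$ left vertices, $P'$ right vertices and at most $(4/\theta)^4P$ edges can be constructed in time polynomial in $P$ and $1/\theta$.
\end{restatable}

The second is a Chernoff bound for expander walks. We need the failure probability to be proportional to the mean $u$.

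\begin{restatable}{lemma}{walk}\label{lem:walk}
Let $0<\eps<1$ and $k\ge4/\eps^2$. Let $z_1,\dots,z_k$ be a random walk on an $(\eps/4)$-expander, with $z_1$ uniform. If $f$ is a function from the vertices to $[0,1]$ with mean $u$, then
\[
\Pr\Big[\sum_{i=1}^kf(z_i)>(u+\eps)k\Big]\le 2ku\,e^{-\eps^2k/4}.
\]
\end{restatable}

\section{Online assignment in samplers}\label{sec:online}
This section proves the following statement from the introduction.

\online*

\subsection{Comparison to known strategies}
Feldman, Friedman and Pippenger \cite{FFP88} obtain online matchings with deletions by maintaining a Hall-type condition on all small sets. Efficient strategies for related games were given by Bauwens and Zimand \cite{BZ22} and by Dragani\'c and Nenadov \cite{DN24}. We borrow from these works the idea of reserving edges for a vertex before it runs out of options.

Our application requires two features together. The fraction of capacity left unused must tend to zero, since it enters the leading constant. The strategy must also tolerate forbidden edges. We therefore give a complete proof. The set of vertices that hold reservations will be a monotone function of $M$, which makes deletions easy to handle.

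\subsection{Proof of Theorem \ref{thm:online}}
We first show that a small set of left vertices can always be given reservations without crowding any right vertex.

\begin{lemma}\label{lem:peel}
Under the hypotheses of Theorem~\ref{thm:online}, let $S\subseteq X$ have size at most $2|Y|$. Suppose that each $x\in S$ is given a set $E_x$ of at least $3\eta\Delta$ of its edges. In polynomial time one can choose $q$ edges from each $E_x$ so that every right vertex meets at most $\eta m/2$ chosen edges.
\end{lemma}
\begin{proof}
Assume $S\neq\emptyset$, and let $U$ be the set of right vertices with more than $\eta m/2$ edges from $S$. Then
\[
|U|\le\frac{2\Delta|S|}{\eta m}\le\frac{\eta|S|}4 .
\]
So $U$ has density at most $\eta$, and $2|U|<|S|$. By the sampler property, some $x\in S$ has at most $2\eta\Delta$ edges into $U$. At least $\eta\Delta\ge q$ edges of $E_x$ avoid $U$. Choose $q$ of them, remove $x$ from $S$, and repeat.

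Consider the first step at which an edge to a right vertex $y$ is chosen. At that step the current set $S$ has at most $\eta m/2$ edges to $y$, and every edge to $y$ that is ever chosen is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
For $W\subseteq Y$, let $P(W)$ be the set of left vertices with fewer than $3\eta\Delta$ edges ending outside $W$. The sampler property gives
\begin{equation}\label{eq:P}
|W|\le(1-4\eta)|Y|\quad\Longrightarrow\quad|P(W)|\le2|W|\le2|Y|.
\end{equation}
For an edge set $M$ with $|M|\le K$, define
\[
\Phi_M(W)=\{y\in Y:\ \deg_M(y)+e(P(W),y)>(1-\eta)m\},
\]
where $e(\cdot,\cdot)$ counts edges of $H$. This set increases with both $M$ and $W$. Iterating $\Phi_M$ from the empty set reaches a fixed point $W_M$ within $|Y|$ steps. Put $P_M=P(W_M)$. Both $W_M$ and $P_M$ increase with $M$.

If $|W|\le(1-4\eta)|Y|$, then \eqref{eq:P} and the inequality $2\Delta\le\eta m$ give
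\[
|\Phi_M(W)|\le\frac{|M|+2\Delta|Y|}{(1-\eta)m}\le\frac{1-5\eta}{1-\eta}|Y|\le(1-4\eta)|Y|.
\]
By induction this bound holds for $W_M$, and so $|P_M|\le2|Y|$.

The player maintains an edge set $M^+\supseteq M$ with three properties.
\begin{enumerate}
\item[(i)] Every right vertex meets at most $m$ edges of $M^+$.
\item[(ii)] Every vertex of $P_M$ meets at least $q$ edges of $M^+$.
\item[(iii)] Every edge of $M^+\setminus M$ has its left end in $P_M$.
\end{enumerate}
Initially $M$, $P_M$ and $M^+$ are empty. Property (i) implies the theorem. Since $W_M$ is a fixed point, property (iii) implies
\begin{equation}\label{eq:room}
\deg_{M^+}(y)\le(1-\eta)m\qquad\text{for all }y\notin W_M .
\end{equation}

\emph{Deletion.} Let $M'\subset M$ be the new set, so that $P_{M'}\subseteq P_M$. Keep in $M^+$ the edges of $M'$ and the edges whose left end lies in $P_{M'}$, and discard the rest. All three properties hold for $M'$.

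\emph{Insertion.} Let the adversary name $x$ and $F$. If $x\in P_M$, choose an edge $e\in M^+\setminus F$ at $x$, which exists by (ii). Otherwise $x$ has at least $3\eta\Delta>|F|$ edges ending outside $W_M$, and we choose such an edge $e\notin F$.

Put $M'=M\cup\{e\}$ and $S=P_{M'}\setminus P_M$. Then $|S|\le2|Y|$, and each vertex of $S$ has at least $3\eta\Delta$ edges ending outside $W_M$. Apply Lemma~\ref{lem:peel} to these edges, and add the chosen edges and $e$ to $M^+$. Properties (ii) and (iii) now hold for $M'$. No edge into $W_M$ has been added to $M^+$. By \eqref{eq:room}, every other right vertex meets at most $(1-\eta)m+\eta m/2+1\le m$ edges of $M^+$. So (i) holds too.

All the sets involved are computable in polynomial time.
\end{proof}

\section{Random gadgets}\label{sec:gadgets}
The objects in this section are needed only at sizes that depend on $B$. Their defining properties are finite conditions, so once they are known to exist they can be found by exhaustive search.

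\subsection{A small sampler}
\begin{lemma}\label{lem:sampler}
Let $0<\eps\le1/10$, and let $a\ge v\ge1$ and $k\ge\eps^{-3}(\ln(a/v)+5)$ be integers. There is an $(\eps,1)$-sampler with $a$ left vertices, $v$ right vertices and left degree $k$. If $ak/v\ge3\ln(2v)$, its right degrees can also be taken to be at most $2ak/v$.
\end{lemma}
\begin{proof}
Let every left vertex choose $k$ independent uniform neighbours. Fix a nonempty right set $U$ of density $u$, and let $p$ be the probability that a given left vertex has more than $(u+\eps)k$ edges into $U$. We claim that
\[
p\le(u/e)^{\eps^3k}.
\]
If $\ln(e/u)\le2/\eps$, this follows from Hoeffding's bound $p\le e^{-2\eps^2k}$. Otherwise $u<e^{1-2/\eps}$, which implies $eu/\eps\le(u/e)^{1/2}$. With $\ell=\lceil\eps k\rceil$ we then have $p\le\binom k\ell u^\ell\le(eu/\eps)^{\eps k}\le(u/e)^{\eps k/2}$. This proves the claim.

The probability that some $U$ of size $j=uv$ has at least $j$ such left vertices is at most
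\[
\binom vj\binom ajp^j\le\Big(\frac av\,(u/e)^{\eps^3k-2}\Big)^j\le e^{-3j}.
\]
The sum over $j\ge1$ is less than $1/10$. Finally, by Chernoff's bound, some right degree exceeds $2ak/v$ with probability at most $ve^{-ak/(3v)}$. This is at most $1/2$ under the additional hypothesis.
\end{proof}

\subsection{A small fan}
A \emph{fan} is a network in which, in every state, every idle input reaches at least $2/5$ of the outputs.

\begin{lemma}\label{lem:fan}
There is a constant $m_*$, divisible by $100$, such that for every $L\ge1$ there is a fan with $B=0.31\cdot4^Lm_*$ inputs, $4^Lm_*$ outputs and at most $\frac{800}{31}B\log B+O(B)$ edges.
\end{lemma}
\begin{proof}
For $j\ge0$ let $V_j$ be a set of size $4^jm_*$. For $j\ge1$ let $G_j$ be a bipartite multigraph between $V_{j-1}$ and $V_j$, with degrees $16$ and $4$ respectively, given by a uniformly random matching of half-edges. The graphs are independent. We show that, with positive probability, the following hold for all relevant $j$.
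\begin{enumerate}
\item[(a)] Any sets $A\subseteq V_{j-1}$ and $Z\subseteq V_j$ of densities $0.43$ and $0.27$ are joined by an edge.
\item[(b)] Let $A''\subseteq V_{j-2}$ have density $0.42$, let $Z',A'\subseteq V_{j-1}$ be disjoint sets of densities $0.26$ and $0.42$, and let $Z\subseteq V_j$ have density $0.27$. Then there is an edge between $A''$ and $Z'$ or an edge between $A'$ and $Z$.
\end{enumerate}
Put
\begin{align*}
h(\alpha)&=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha),\\
I(\alpha,\beta)&=-(1-\alpha)\ln(1-\alpha)-(1-\beta)\ln(1-\beta)+(1-\alpha-\beta)\ln(1-\alpha-\beta).
\end{align*}
In a random matching with $T$ edges, fixed sets of densities $\alpha$ and $\beta$ on opposite sides have no edge between them with probability
\[
\binom{(1-\beta)T}{\alpha T}\Big/\binom T{\alpha T}\le(T+1)e^{-TI(\alpha,\beta)}.
\]
A set of size $s$ has at most $e^{s(h(\alpha)+h(\beta)-I(\alpha,\beta))}$ pairs of disjoint subsets of densities $\alpha$ and $\beta$.

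Write $n=|V_j|$, so that $G_j$ has $4n$ edges and $G_{j-1}$ has $n$. By a union bound, (a) and (b) fail at index $j$ with probabilities $O(n)e^{\phi_an}$ and $O(n^2)e^{\phi_bn}$, where
\begin{align*}
\phi_a&=\tfrac14h(0.43)+h(0.27)-4I(0.43,0.27),\\
\phi_b&=\tfrac1{16}h(0.42)+\tfrac14\big(h(0.42)+h(0.26)-I(0.42,0.26)\big)+h(0.27)-I(0.42,0.26)-4I(0.42,0.27).
\end{align*}
To five decimal places,
\begin{gather*}
h(0.26)=0.57306,\qquad h(0.27)=0.58326,\qquad h(0.42)=0.68029,\qquad h(0.43)=0.68331,\\
I(0.42,0.26)=0.17414,\qquad I(0.42,0.27)=0.18261,\qquad I(0.43,0.27)=0.18895 .
\end{gather*}
Hence $\phi_a<-0.001$ and $\phi_b<-0.008$. For large $m_*$ the failure probabilities, summed over all $j$, are less than one. Fix graphs satisfying (a) and (b).

The fan is laid out on a complete $4$-ary tree of height $L$. Each node at height $j$ carries a copy of $V_j$, and a copy of $G_j$ leads to it from each of its children. Each leaf has $0.31m_*$ inputs of its own, joined completely to its copy of $V_0$. The copy of $V_L$ at the root is the set of outputs. The size is $16L\cdot4^Lm_*+O(B)$, and $L\le\frac12\log B$, which gives the stated bound.

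Fix a state and an idle input, and follow the branch from its leaf to the root. Let $A_j$ be the set of vertices that the input reaches in the copy of $V_j$ on this branch. For $j\ge1$ let $Z_j$ be the set of vertices in that copy with no edge from $A_{j-1}$. Only $0.31|V_j|$ inputs lie below this copy, so at most that many of its vertices are busy. Writing $\alpha_j$ and $\zeta_j$ for the densities of $A_j$ and $Z_j$, we get
\[
\alpha_0\ge0.69,\qquad \alpha_j\ge0.69-\zeta_j\quad(j\ge1).
\]
We prove by induction that $\alpha_j\ge0.42$. It suffices to show that $\zeta_j<0.27$. If $\alpha_{j-1}\ge0.43$, this follows from (a). Otherwise $j\ge2$ and $\zeta_{j-1}>0.26$. The sets $A_{j-2}$ and $A_{j-1}$ have density at least $0.42$, and $A_{j-1}$ is disjoint from $Z_{j-1}$. If $\zeta_j\ge0.27$, then suitable subsets of $A_{j-2},Z_{j-1},A_{j-1},Z_j$ violate (b). Thus $\alpha_L\ge0.42>2/5$.
\end{proof}

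\section{Construction}\label{sec:construction}
In this section $B$ is a sufficiently large integer and
\[
\eps=1/\lceil\log\log B\rceil .
\]
The notation $o(1)$ refers to $B\to\infty$. Every fixed power of $1/\eps$ is $o(\log B)$.

\subsection{Proof of Theorem \ref{thm:strict}}
Let $B$ be one of the values in Lemma~\ref{lem:fan}. For $n$ divisible by $1/\eps$, a \emph{collector of order $n$} is a network with $n$ inputs and $(1+\eps)n$ outputs in which, in every state, every idle input reaches at least $\eps n/2$ outputs. The complete bipartite graph is a collector, since at most $n$ outputs are busy.

Given a collector of order $n\ge n_0$, we build one of order $Bn$. Take $B$ copies of it and $(1+\eps)n$ copies of the fan. Identify the $i$th output of the $j$th collector with the $j$th input of the $i$th fan. Then use an $(\eps/8)$-joiner from Lemma~\ref{lem:joiner} to connect the outputs of all the fans to $(1+\eps)Bn$ new outputs.

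A state of this network restricts to a state of every collector and every fan. An idle input therefore reaches an idle input in at least $\eps n/2$ different fans. The fan outputs that it reaches have density at least
\[
\frac{\eps}{2(1+\eps)}\cdot\frac25\ge\frac\eps8 .
\]
Fewer than $\frac\eps8(1+\eps)Bn\le\eps Bn/4$ new outputs have no edge from this set, and at most $Bn$ are busy. So at least $3\eps Bn/4$ are reached, as required. The fans and the joiner have
\begin{equation}\label{eq:stepcost}
(1+\eps)Bn\Big(\frac{800}{31}\log B+\eps^{-O(1)}\Big)=Bn\Big(\frac{800}{31}+o(1)\Big)\log B
\end{equation}
edges in total.

Put $n_*=\max(n_0,\eps^{-2})$. Given $N\ge n_*$, let $J$ be the largest integer with $N/B^J\ge n_*$. Let $n$ be the least multiple of $1/\eps$ with $N':=B^Jn\ge N$. Then $N'\le(1+\eps)N$, and $n$ is bounded in terms of $B$. Start from the complete collector of order $n$ and apply the step above $J\le\log N/\log B$ times. By \eqref{eq:stepcost}, the resulting collector of order $N'$ has at most $(800/31+o(1))N\log N+O_B(N)$ edges.

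Finally, connect this collector to a reversed copy of itself by an $(\eps/8)$-joiner. In any state, an idle input reaches a set of density at least $\eps/4$ on one side of the joiner, and an idle output is reached from such a set on the other side. An edge between the two sets completes a path of idle vertices. The network is therefore strictly nonblocking. After deleting surplus terminals we obtain \eqref{eq:form} with $\kappa(B)=1600/31+o(1)$. \qed

\subsection{Samplers from the routed product}
Let $G$ be a bipartite multigraph with left side $X$ and right side $[n]$, in which every right vertex has $D$ edges, numbered $1,\dots,D$. Let $G_0$ have left side $[D]$ and right side $[v]$. The \emph{routed product} $G\circ G_0$ of \cite{AD23} has left side $X$ and right side $[n]\times[v]$. If the $i$th edge at $z\in[n]$ comes from $x$, then each edge $(i,j)$ of $G_0$ contributes an edge from $x$ to $(z,j)$.

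Let $Q$ be the degree given by Fact~\ref{fact:exp} for $\lambda=\eps/4$, and set
\[
\eta=2\eps,\qquad k=\lceil3\eps^{-3}\ln B\rceil,\qquad\Delta=k^2,\qquad b=\lfloor\eta\Delta\rfloor,\qquad v=\Big\lfloor\frac{bQ^{k-1}}{2B}\Big\rfloor .
\]
Note that $b\ge\eps\Delta$ and that $v\ge bQ^{k-1}/(4B)$.

\begin{lemma}\label{lem:product}
For every $n\ge n_0$ one can construct, in time $O_B(1)\cdot n^{O(1)}$, an $(\eta,2)$-sampler $H=(X\sqcup Y,E)$ with left degree $\Delta$, right degrees at most $8B/\eps$, and
\[
|Y|=nv,\qquad 2B|Y|\le b|X|\le4B|Y| .
\]
\end{lemma}
\begin{proof}
Take a $Q$-regular $(\eps/4)$-expander on $[n]$, and let $X$ be the set of its $nQ^{k-1}$ walks with $k$ vertices. Let $G$ join each walk to each of its $k$ vertices, with multiplicity. Its right degree is $D=kQ^{k-1}$. The choice of $v$ gives the bounds on $b|X|$, and also
\[
1\le\frac{2Bk}b\le\frac Dv\le\frac{4Bk}b\le B .
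\]
In particular $k\ge\eps^{-3}(\ln(D/v)+5)$. Moreover $Dk/v\ge2B$, whereas $\ln(2v)$ is polylogarithmic in $B$. Lemma~\ref{lem:sampler} therefore gives an $(\eps,1)$-sampler $G_0$ with sides $[D]$ and $[v]$, left degree $k$, and right degrees at most $2Dk/v\le8B/\eps$. Put $H=G\circ G_0$.

Let $U\subseteq Y$ have density $u$. Write $U_z=\{j:(z,j)\in U\}$ and $f(z)=|U_z|/v$, so that $f$ has mean $u$. By Lemma~\ref{lem:walk}, the number of walks with $\sum_if(z_i)>(u+\eps)k$ is at most
\[
2ku\,e^{-\eps^2k/4}\,nQ^{k-1}=2e^{-\eps^2k/4}\,\frac Dv\,|U|\le|U| .
\]
Call the $i$th edge of $G$ at $z$ \emph{bad} if $i$ has more than $(f(z)+\eps)k$ edges into $U_z$ in $G_0$. There are at most $\sum_z|U_z|=|U|$ bad edges. Hence all but $2|U|$ walks have $\sum_if(z_i)\le(u+\eps)k$ and meet no bad edge. Each such walk has at most $\sum_i(f(z_i)+\eps)k\le(u+2\eps)k^2$ edges into $U$ in $H$.
\end{proof}

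\subsection{Splitters}
Set
\[
m=8\Delta/\eta^2,\qquad R=\lfloor(1-7\eta)B/m\rfloor .
\]
The integer $m$ is polylogarithmic in $B$. Thus $Rm=(1-o(1))B$ and $\log R=(1-o(1))\log B$.

Below, a \emph{call} is a path in use. Whenever we bound the number of calls, the count includes the one being requested. We first enlarge the set of inputs of an optimal $B$-network, at negligible cost.

\begin{lemma}\label{lem:switch}
There is a network with $8B/\eps$ inputs, $B$ outputs and $(1+o(1))w(B)$ edges that has a strategy serving every sequence of requests with at most $Rm$ simultaneous calls.
\end{lemma}
\begin{proof}
Put $a=8B/\eps$, $k_0=\eps^{-4}$, $m_0=8k_0/\eta^2=2\eps^{-6}$ and $v_0=\lfloor B/m_0\rfloor$. Since $a/v_0\le32\eps^{-7}$, Lemma~\ref{lem:sampler} gives an $(\eps,1)$-sampler with $a$ left vertices, $v_0$ right vertices and left degree $k_0$. It is in particular an $(\eta,2)$-sampler.

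Take a smallest wide-sense nonblocking $B$-network, and choose $v_0$ disjoint bundles of $m_0$ of its inputs, one for each right vertex of the sampler. The left vertices are the new inputs. Join each of them to every vertex in the bundles of its neighbours. This adds at most $ak_0m_0=16\eps^{-11}B$ edges, which is $o(w(B))$ by \eqref{eq:shannon}.

Apply Theorem~\ref{thm:online} with $q=1$ and capacity $m_0$. This is allowed because
\[
Rm\le(1-7\eta)B\le(1-6\eta)m_0v_0 .
\]
A request at an idle input is a move with $F=\emptyset$. The player selects a bundle, and that bundle contains an idle vertex because it will carry at most $m_0$ calls. The strategy of the $B$-network joins this vertex to the requested output.
\end{proof}

We call this network a \emph{switch}. A \emph{splitter of capacity $K$} is a network whose outputs are divided into $R$ groups, called \emph{directions}, together with a strategy for the following task. A request names an idle input and a direction, and the strategy may use any idle output in that direction. Calls may be removed at any time. The strategy must succeed as long as each direction has at most $K$ calls.

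\begin{lemma}\label{lem:splitter}
There is a computable $K_*=K_*(B)\ge1/\eps$ such that, for every $K\ge K_*$, there is a splitter of capacity $K$ with at least $2RK$ inputs, at most $2K$ outputs in each direction, and at most
\[
(1+o(1))\,RK\,\frac{w(B)}B
\]
edges. The $o(1)$ term is uniform in $K$. Constructing the splitter and serving a request each take time $O_B(1)\cdot K^{O(1)}$.
\end{lemma}
\begin{proof}
Let $H$ be the sampler of Lemma~\ref{lem:product} with $n=\lceil K/((1-6\eta)mv)\rceil$. For $K_*$ large enough we have $n\ge n_0$ and
\begin{equation}\label{eq:Y}
K\le(1-6\eta)m|Y|,\qquad m|Y|\le(1+7\eta)K\le2K .
\end{equation}

\emph{The network.} For each $x\in X$ take a \emph{hub}, by which we mean a strictly nonblocking network with $b$ inputs and $\Delta$ outputs. By Theorem~\ref{thm:strict} a hub needs only $O(\Delta\log\Delta)$ edges. For each $y\in Y$ take a switch. For each edge $(x,y)$ of $H$, identify an output of hub $x$ with an input of switch $y$, using distinct terminals for distinct edges. We call the resulting vertex a \emph{link}. The degree bounds on $H$ guarantee that there are enough terminals. In each switch, assign $m$ outputs to each of the $R$ directions, and delete unused terminals.

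The inputs of the splitter are those of the hubs. There are $b|X|\ge2B|Y|\ge2BK/m\ge2RK$ of them. Each direction has $m|Y|\le2K$ outputs.

\emph{The size.} The hubs have
\[
O(|X|\Delta\log\Delta)=O(|Y|B\eps^{-1}\log\log B)=o(|Y|w(B))
\]
edges, and the switches have $(1+o(1))|Y|w(B)$. By \eqref{eq:Y}, $|Y|=(1+o(1))K/m=(1+o(1))RK/B$. This gives the stated bound.

\emph{The strategy.} For each direction $t$, play a separate assignment game on $H$, with $q=b$ and capacity $m$. Its set $M_t$ consists of the links used by calls in direction $t$. Theorem~\ref{thm:online} applies by \eqref{eq:Y}.

Suppose that a request in direction $t$ arrives at an input of hub $x$. Let $F$ be the set of links at $x$ that are in use, in any direction. The hub has $b$ inputs and one of them is idle, so $|F|<b$. The player of game $t$ returns an idle link $(x,y)$, and the hub joins the input to this link.

Counting the new call, switch $y$ has at most $m$ calls in each direction. Hence it has an idle output in direction $t$, and it has at most $Rm$ calls in total. By Lemma~\ref{lem:switch} it can join the link to that output. When a call is removed, we remove it from its hub, its switch and its game. The games take polynomial time per round, and the remaining choices concern networks whose size depends only on $B$.
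\end{proof}

\subsection{Proof of Theorem \ref{thm:wide}}
Given $N\ge K_*$, let $J$ be the largest integer with $N/R^J\ge K_*$. Put
\[
K=\lceil N/R^J\rceil,\qquad N'=R^JK,\qquad K_j=R^{J-j}K\quad(0\le j\le J).
\]
Then $N\le N'\le(1+\eps)N$ and $K_*\le K\le RK_*$.

Take a complete $R$-ary tree of depth $J$, and assign $K$ of the $N'$ outputs to each leaf. A node at depth $j$ then has $K_j$ outputs below it. Each node will receive at most $2K_j$ vertices from above, and the root receives the $N'=K_0$ inputs of the network.

At a node of depth $j<J$, place a splitter of capacity $K_{j+1}$. It has at least $2RK_{j+1}=2K_j$ inputs, and we identify the received vertices with some of them. Its outputs in direction $t$, of which there are at most $2K_{j+1}$, are passed to the $t$th child. At a leaf, join the received vertices completely to the $K$ outputs of that leaf. Delete all unused terminals.

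To serve a request, follow the branch of the tree that leads to the requested output. At each internal node, ask the splitter to extend the path in the direction of the next node. The calls in a given direction at depth $j$ end at distinct outputs below the corresponding child, so there are at most $K_{j+1}$ of them. Every splitter therefore succeeds, and hands an idle vertex to the next node. The complete bipartite graph at the leaf supplies the last edge. Thus the network is wide-sense nonblocking, and a request takes time $O_B(1)\cdot N^{O(1)}$.

By Lemma~\ref{lem:splitter}, the splitters at depth $j$ have at most
\[
R^j\cdot(1+o(1))RK_{j+1}\frac{w(B)}B=(1+o(1))N\,\frac{w(B)}B
\]
edges in total. There are $J\le\log N/\log R=(1+o(1))\log N/\log B$ such depths. The leaves contribute at most $2KN'=O_B(N)$ edges. After deleting surplus terminals, we have an $N$-network satisfying \eqref{eq:form} with
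\[
\kappa(B)=(1+o(1))\,\frac{w(B)}{B\log B}.
\]

Fixing $B$ and letting $N\to\infty$ gives $\limsup_Nw(N)/(N\log N)\le\kappa(B)$ for every large $B$. Now let $B\to\infty$ along a sequence that attains the lower limit of $w(B)/(B\log B)$. It follows that the upper and lower limits agree. Their common value $c$ satisfies $1\le c\le1600/31$, by \eqref{eq:shannon} and Theorem~\ref{thm:strict}. Hence $\kappa(B)\to c$. Letting $B$ grow slowly with $N$, as in Section~\ref{sec:prelim}, completes the proof. \qed

\section{Future work}\label{sec:future}
Our results are asymptotic. The lower-order terms decay very slowly and the gadgets come from exhaustive search, so the networks are not practical. The main question left open is the value of the constant that they attain.

\begin{question}
What is $c$? Is it smaller than the best constant achievable by strictly nonblocking networks?
\end{question}

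Our splitters depend on control over the earlier paths. Without that control we use one collector on each side of the network. An arbitrary strictly nonblocking gadget need not decompose into two fans, so we cannot use an optimal one as a black box without loss.

\begin{question}
Can strictly nonblocking networks with the optimal leading constant be constructed in polynomial time?
\end{question}

Finally, our strategy recomputes a global fixed point in every round, whereas the networks of \cite{ALM96} admit much faster path selection.

\begin{question}
Can size $(c+o(1))N\log N$ be combined with polylogarithmic time per request?
\end{question}

\appendix
\section{Proofs of the expander lemmas}\label{app}

\joiner*
\begin{proof}
Place a $(\theta/2)$-expander from Fact~\ref{fact:exp} on $[P]$. Choose a map $\pi:[P]\to[P']$ whose fibres all have size at least $\lfloor P/P'\rfloor\ge P/(2P')$. Join $x$ to $\pi(x')$ whenever $x'$ is a neighbour of $x$ in the expander.

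Let $S\subseteq[P]$ and $T\subseteq[P']$ have density at least $\theta$. The densities $\alpha$ of $S$ and $\beta$ of $\pi^{-1}(T)$ satisfy $\sqrt{\alpha\beta}\ge\theta/\sqrt2$. A random directed edge of the expander goes from $S$ to $\pi^{-1}(T)$ with probability at least $\alpha\beta-\frac\theta2\sqrt{\alpha\beta}>0$.
\end{proof}

\walk*
\begin{proof}
We may assume that $u+\eps<1$. We start with the standard product estimate for walks (see \cite{AFWZ95}). Put $\lambda=\eps/4$, let $A$ be the random walk matrix, and let $T$ be multiplication by $\sqrt f$. Inner products are taken with respect to the uniform probability measure.

For $j\ge1$, the matrix $A^j$ is the averaging operator plus an operator of norm at most $\lambda$. Hence $\|TA^jT\|\le u+\lambda$. For indices $i_1<\dots<i_r$ it follows that
\[
\E\prod_{s=1}^rf(z_{i_s})=\Big\langle\sqrt f,\ \prod_{s=1}^{r-1}\big(TA^{i_{s+1}-i_s}T\big)\sqrt f\Big\rangle\le u(u+\lambda)^{r-1}.
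\]
Let $\tau=\eps/2$ and $Z=\prod_{i=1}^k(1+\tau f(z_i))\ge1$. Expanding the product gives
\[
\E[Z-1]\le u\sum_{r=1}^k\binom kr\tau^r(u+\lambda)^{r-1}\le uk\tau\big(1+\tau(u+\lambda)\big)^{k-1}\le uk\,e^{k\tau(u+\lambda)}.
\]
By concavity, $1+\tau s\ge(1+\tau)^s$ for $s\in[0,1]$. On the event in the lemma we therefore have $Z\ge(1+\tau)^{(u+\eps)k}\ge1+\tau\eps k\ge2$. Using $\ln(1+\tau)\ge\tau-\tau^2/2$ and $u+\eps<1$, we get on this event
\[
Z-1\ge\tfrac12Z\ge\tfrac12\exp\big(k\tau(u+\eps)-k\tau^2/2\big).
\]
Markov's inequality now bounds its probability by
\[
2uk\exp\big(k\tau(\lambda-\eps+\tau/2)\big)=2uk\,e^{-\eps^2k/4}.\qedhere
\]
\end{proof}

\end{document}
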